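\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Affine interval exchanges with applications to Furstenberg entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Bowen's entropy realization theorem for free
groups, using piecewise affine actions on an interval whose Furstenberg entropy
is a finite telescoping sum.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a countable group $G$, equipped with a probability measure $\mu$
whose support generates it as a semigroup, acts measurably on a probability space
$(X,\eta)$. One calls the action {\em $\mu$-stationary} when
$\sum_g \mu(g)\,g_*\eta=\eta$, and {\em ergodic} when each invariant measurable
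set is null or conull. The failure of a stationary action to preserve $\eta$ is
measured by its {\em Furstenberg entropy} \cite{Fu63},
$$h_\mu(X,\eta):=-\sum_{g\in G}\mu(g)\int\log\frac{d\eta\circ g}{d\eta}~d\eta .$$

The {\em realization problem} asks which values this invariant takes on ergodic
actions. It has its origin in work of Nevo and Zimmer \cite{NZ00}. Ergodicity is
the whole difficulty: a weighted disjoint union with a fixed point scales the
entropy by any factor in $[0,1]$, whereas for groups with property (T) the
positive entropies of ergodic actions are bounded away from zero \cite{Ne03}.
For simple random walk on a free group the problem was solved by Bowen. This
paper gives a new proof of his result.

\begin{thm}[{Bowen \cite[Theorem 1.1]{Bo14}}]\label{thm:main}
Let $G$ be free on $s_1,\ldots,s_r$, where $2\le r<\infty$, and let $\mu$ be
uniform on $S:=\{s_1^{\pm1},\ldots,s_r^{\pm1}\}$. Write $h_{max}(\mu)$ for the
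largest entropy of a $\mu$-stationary action of $G$. Each $t\in[0,h_{max}(\mu)]$
is the entropy of some ergodic $\mu$-stationary action of $G$.
\end{thm}

Bowen's actions are bundles of Poisson boundaries over invariant random subgroups
(IRS's). He extends the entropy theory of Kaimanovich and Vershik \cite{KV83} to
these bundles, proves a continuity criterion for their entropy, and applies the
intermediate value theorem along paths of IRS's built by percolation. Hartman and
Yadin \cite{HY18} and Ron-George and Yadin \cite{RY21} treat much more general
measures $\mu$ by means of other paths of IRS's, obtained by intersecting random
families of conjugates of a subgroup. Poisson bundles are also the basis of
\cite{HT15, BZ23}, and the continuity of their entropy is studied further in
\cite{BO26}. The preprint \cite{GW11} of Glasner and Weiss addresses the problem
through a family of measures whose entropy is stated to be linear in the
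parameter; I know that preprint only from excerpts.

The proof below uses no random walks, random subgroups or continuity argument.
Beyond basic measure theory, its only input is that an irrational rotation is
ergodic. From now on $G$, $S$ and $\mu$ are as in Theorem \ref{thm:main}, and
$$q:=2r-1,\qquad h_*:=\frac{q-1}{q+1}\log q,\qquad
L_n:=(q+1)\left(\frac{n+2}{q-1}+\frac{q^n}{q^n-1}\right).$$
An {\em affine interval exchange} is a bijection of an interval which is affine
and increasing on each piece of a finite partition into half-open intervals.

\begin{thm}\label{thm:explicit}
For every integer $n\ge1$ and every real number $L>L_n$, the group $G$ acts on
$[0,L)$ by affine interval exchanges in such a way that normalized Lebesgue
measure is $\mu$-stationary and ergodic, with entropy exactly
$$\frac{n\log q}{L}.$$
\end{thm}

Since $(n\log q)/L_n\to h_*$, these actions realize every number in $(0,h_*)$. It
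is classical that $h_{max}(\mu)=h_*$ and that the boundary of $G$ attains this
value (see \cite{KV83}). To keep the paper self-contained we verify both facts
directly in \S\ref{sec:max}. Theorems \ref{thm:explicit} and \ref{thm:main} are
proved in \S\ref{sec:main}.

Here is the idea. At each point of the boundary of $G$, one element of $S$
expands the measure and the other $q$ contract it. We arrange $n$ levels of this
kind in a cycle, together with one exceptional level at whose points one element
of $S$ expands, its inverse contracts, and the others preserve measure. On the
set where a generator preserves measure we are free to let it act by an
irrational rotation, and this gives ergodicity. We are also free to enlarge that
set by an extra interval of any length, and this lowers the entropy in proportion.

The exceptional level is modelled on the Schreier graphs of \cite{Bo14}, which
are trees with subdivided edges and loops at the new vertices. Bowen varies the
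entropy by unwinding a random set of loops; here the rotations take the place of
the loops. Lowering entropy by enlarging the space is in the spirit of Abramov's
formula, a version of which for stationary actions appears in \cite{HLT14}. Our
argument proves Theorem \ref{thm:main} in full. It does not address the finer
question of realizing entropies by IRS's (as in \cite[Theorem 1.2]{Bo14}), or the
more general measures of \cite{HY18, RY21}.

\section{The maximal entropy}\label{sec:max}

For an action of $G$ on $(X,\eta)$ that preserves null sets, write
$s':=\frac{d\eta\circ s}{d\eta}$, so that $\eta(sE)=\int_E s'\,d\eta$. The set $S$
is symmetric and has $q+1$ elements. Hence the action is stationary if and only if
\begin{equation}\label{eqn:stat}
\sum_{s\in S}s'=q+1\quad\textrm{almost everywhere,}
\end{equation}
and in that case
\begin{equation}\label{eqn:ent}
h_\mu(X,\eta)=-\frac{1}{q+1}\sum_{s\in S}\int\log s'~d\eta .
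\end{equation}
The next proof pairs the terms of $s$ and $s^{-1}$ in (\ref{eqn:ent}), which is a
standard device (see e.g.\ \cite{GMM15}).

\begin{lem}\label{lem:upper}
Every $\mu$-stationary action satisfies $1/q\le s'\le q$ almost everywhere for
all $s\in S$, and has entropy at most $h_*$.
\end{lem}

\begin{proof}
Stationarity gives $\eta\circ s\le(q+1)\eta$ for all $s\in S$. So null sets are
preserved and $M:=\max_{s\in S}\|s'\|_\infty$ is finite. By the chain rule
$(s^{-1})'(sx)=1/s'(x)$, each $s'$ is at least $1/M$ almost everywhere. Now
(\ref{eqn:stat}) gives $M+q/M\le q+1$, that is, $(M-1)(M-q)\le0$. Thus $M\le q$,
which proves the first claim.

By the chain rule and a change of variable,
$-\int\log(s^{-1})'\,d\eta=\int s'\log s'\,d\eta$. For $c\in[1/q,q]$ we have
$|c-1|\le\frac{q-1}{q+1}(c+1)$ and $|\log c|\le\log q$. Therefore
$$-\int\big(\log s'+\log(s^{-1})'\big)~d\eta=\int(s'-1)\log s'~d\eta
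\le h_*\int(s'+1)~d\eta=2h_* .$$
Averaging over $s\in S$ gives $2h_\mu(X,\eta)\le 2h_*$.
\end{proof}

Let $\partial G$ be the space of infinite reduced words in $S$, on which $G$ acts
by concatenation on the left followed by cancellation. For a nonempty finite
reduced word $w$, let $[w]$ be the cylinder of words beginning with $w$. Let $\nu$
be the probability measure with $\nu([w])=(q+1)^{-1}q^{1-|w|}$.

\begin{lem}\label{lem:boundary}
The action on $(\partial G,\nu)$ is $\mu$-stationary and ergodic, with entropy
$h_*$.
\end{lem}

\begin{proof}
We have $s'=q$ on $[s^{-1}]$, a set of measure $1/(q+1)$, and $s'=1/q$ elsewhere.
So (\ref{eqn:stat}) holds, and (\ref{eqn:ent}) equals $h_*$.

Let $E$ be an invariant Borel set and put $d(w):=\nu(E\cap[w])/\nu([w])$. The map
$s^{-1}$ has constant derivative on $[s]$. It carries each smaller cylinder $[sw]$
onto $[w]$, so $d(w)$ depends only on the last letter of $w$. It carries $[s]$
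onto $\partial G\setminus[s^{-1}]$, so
$$q\,d(s)+d(s^{-1})=(q+1)\nu(E).$$
This equation and the same one for $s^{-1}$ force $d(s)=\nu(E)$, because $q>1$.
Hence $\nu(E\cap A)=\nu(E)\nu(A)$ for all cylinders $A$, and therefore for all
Borel sets $A$. Taking $A=E$ gives $\nu(E)\in\{0,1\}$.
\end{proof}

\section{The intermediate entropies}\label{sec:main}

\subsection{An interval exchange construction}

All intervals below have the form $[a,b)$, and $|A|$ denotes the Lebesgue measure
of $A$. If $A$ is a nonempty finite union of intervals, then closing up the gaps
and rescaling identifies $A$ with $[0,1)$. For two such sets this gives a
piecewise affine bijection $A\to B$ of constant slope $|B|/|A|$, which we call the
{\em scaling} from $A$ to $B$. The same identification lets us speak of an
{\em irrational rotation} of $A$. It has slope $1$ and is ergodic for Lebesgue
measure on $A$.

Fix $n\ge1$ and $L>L_n$, and put
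$$\ell_k:=\frac1{q-1}+\frac{q^k}{q^n-1}\qquad(0\le k\le n).$$
These numbers are chosen so that
\begin{equation}\label{eqn:lengths}
\ell_0+1=\ell_n,\qquad \ell_k+1=q\,\ell_{k-1}\quad(1\le k\le n).
\end{equation}
Summing the geometric series shows that $(q+1)\sum_{k=0}^n\ell_k=L_n$. So we can
cut $X:=[0,L)$ into intervals $I_k^s$ of length $\ell_k$, one for each $s\in S$
and $0\le k\le n$, and one more interval $Y$ of length $L-L_n>0$. We call
$X_k:=\bigcup_{s\in S}I_k^s$ the {\em $k$-th level}. For $s\in S$ define
$$J_0^s:=I_n^s,\qquad
J_k^s:=\bigcup_{u\ne s^{-1}}I_{k-1}^u\quad(1\le k\le n),\qquad
C^s:=Y\cup\bigcup_{u\ne s,s^{-1}}I_n^u ,$$
where $u$ ranges over $S$. Then $C^s=C^{s^{-1}}$, and (\ref{eqn:lengths}) says
that
\begin{equation}\label{eqn:gain}
|J_k^s|=\ell_k+1\qquad(0\le k\le n).
\end{equation}
We have $X_k=I_k^s\sqcup J_{k+1}^{s^{-1}}$ for $k<n$, and
$X_n\cup Y=I_n^s\sqcup J_0^{s^{-1}}\sqcup C^s$. Thus each $s\in S$ determines a
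partition
\begin{equation}\label{eqn:partition}
X=C^s\sqcup\bigsqcup_{k=0}^n\left(I_k^s\sqcup J_k^{s^{-1}}\right).
\end{equation}

Let each free generator $s\in\{s_1,\ldots,s_r\}$ act on $X$ by
\begin{itemize}
\item the scalings $I_k^s\to J_k^s$ and $J_k^{s^{-1}}\to I_k^{s^{-1}}$, for
$0\le k\le n$;
\item an irrational rotation of $C^s$.
\end{itemize}
The domains of these maps form the partition (\ref{eqn:partition}) for $s$, and
their images form the partition for $s^{-1}$. So $s$ acts by an affine interval
exchange, and since $G$ is free we obtain an action of $G$. The inverse of $s$ has
the same description with $s^{-1}$ in place of $s$, so the description is valid
for every $s\in S$. In particular, by (\ref{eqn:gain}), every $s\in S$ has
derivative
\begin{equation}\label{eqn:slopes}
s'=\frac{\ell_k+1}{\ell_k}\textrm{ on }I_k^s,\qquad
s'=\frac{\ell_k}{\ell_k+1}\textrm{ on }J_k^{s^{-1}},\qquad
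s'=1\textrm{ on }C^s .
\end{equation}

\subsection{Stationarity, entropy and ergodicity}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\eta$ be normalized Lebesgue measure on $X$.

{\em Stationarity.} By (\ref{eqn:stat}) we must show that the numbers $s'(x)-1$,
$s\in S$, add up to zero. For $x\in Y$ they all vanish. Let $x\in I_k^u$, so that
$u'(x)-1=1/\ell_k$. If $k<n$, then for each of the $q$ elements $s\ne u$ we have
$x\in J_{k+1}^{s^{-1}}$, and
$$s'(x)-1=-\frac1{\ell_{k+1}+1}=-\frac1{q\,\ell_k}.$$
If $k=n$, then $x\in J_0^u$, so that
$$(u^{-1})'(x)-1=-\frac1{\ell_0+1}=-\frac1{\ell_n},$$
while $x\in C^s$ and $s'(x)=1$ for $s\ne u,u^{-1}$. In both cases the sum is zero.

{\em Entropy.} Let $s\in S$. The sets $I_k^s$ and $J_k^{s^{-1}}$ have measures
$\ell_k$ and $\ell_k+1$, and $s$ has reciprocal slopes on them. So by
(\ref{eqn:slopes}) and (\ref{eqn:lengths}),
$$-\int_0^L\log s'(x)~dx=\sum_{k=0}^n\log\frac{\ell_k+1}{\ell_k}
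=\log\frac{\ell_n\,(q\ell_0)\cdots(q\ell_{n-1})}{\ell_0\,\ell_1\cdots\ell_n}
=n\log q .$$
Now (\ref{eqn:ent}) gives $h_\mu(X,\eta)=(n\log q)/L$.

{\em Ergodicity.} Let $E\subset X$ be measurable and invariant. Since $s$ acts on
$C^s$ by an irrational rotation, $E\cap C^s$ is null or conull in $C^s$. All the
sets $C^s$ contain $Y$, which has positive length, so the same alternative holds
for every $s$. After replacing $E$ by its complement if necessary, we may assume
that every $E\cap C^s$ is null. Because $r\ge2$, the sets $C^s$ cover $Y\cup X_n$,
so $E\cap(Y\cup X_n)$ is null. Each $s\in S$ scales $I_0^s$ into $X_n$, and scales
$I_k^s$ into $X_{k-1}$ for $k\ge1$. Hence $E\cap X_0, E\cap X_1,\ldots$ are null
in turn, and so $E$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:upper} and \ref{lem:boundary}, $h_{max}(\mu)=h_*$, and an
ergodic action attains this value. The action on one point has entropy $0$.
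Suppose that $0<t<h_*$. Since
$$\lim_{n\to\infty}\frac{L_n}{n}=\frac{q+1}{q-1}=\frac{\log q}{h_*}
<\frac{\log q}{t},$$
there is an $n$ for which $L:=(n\log q)/t$ exceeds $L_n$. Theorem
\ref{thm:explicit} then provides an ergodic $\mu$-stationary action of entropy
$t$.
\end{proof}

\begin{remark}
One might hope to dispense with the levels and use only the slopes $q^{\pm1}$ of
the boundary together with the slope $1$. This is impossible: an ergodic
stationary action in which some $s'$ equals $q$ on a set of positive measure has
entropy $h_*$. To see this, work modulo null sets and put $A_s:=\{s'=q\}$ and
$A:=\bigcup_{s\in S}A_s$. By (\ref{eqn:stat}) and Lemma \ref{lem:upper}, $u'=1/q$
on $A_s$ for all $u\ne s$. So the sets $A_s$ are disjoint, and the chain rule
gives $s(A\setminus A_s)\subset A_{s^{-1}}$. The left side has measure
$(\eta(A)-\eta(A_s))/q$, so the measures of either side sum over $s$ to $\eta(A)$.
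All these inclusions are therefore equalities, which makes $A$ invariant and hence
conull. Thus every $s'$ takes only the values $q^{\pm1}$, and the entropy estimate
of Lemma \ref{lem:upper} is an equality.
\end{remark}

\end{document}
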